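\documentclass[a4paper,11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}

\title[Divisorial contractions to non-Gorenstein points]{A note on three-fold divisorial contractions\\ to non-Gorenstein points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\begin{abstract}
We give a short proof of the final case of Kawakita's theorem that three-fold divisorial contractions to non-Gorenstein points are weighted blow-ups.
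\end{abstract}

\maketitle

This note simplifies Kawakita's proof \cite{K12} of the theorem below, which concluded a series of classifications. Kawamata \cite{Km96} settled the case where the centre is a quotient singularity. Hayakawa described the contractions of discrepancy $1/n$ to points of index $n\ge2$ in \cite{H99}, \cite{H00}, and those of discrepancy one to c$D/2$ and c$E/2$ points in \cite{H05}. Kawakita \cite{K05} described all the others apart from one family, of discrepancy two over a c$D/2$ point, and that family is the subject of \cite{K12}. Yamamoto \cite{Y18} later applied the same method to Gorenstein points. As in \cite{K12}, we take the earlier classifications as known. Our contribution is a new proof for the last family, stated as Theorem \ref{thm:e1}.

\begin{theorem}[Kawakita]\label{thm:main}
Let $P\in X$ be a non-Gorenstein terminal three-fold singularity and $f\colon Y\to X$ a divisorial contraction to $P$. Then the germ $P\in X$ admits an embedding into a cyclic quotient of a smooth five-fold for which $f$ is a weighted blow-up.
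\end{theorem}

The proof in \cite{K12} matches the Hilbert function of the graded ring of the exceptional divisor $E$ with a count of lattice points, and builds coordinates degree by degree. It inserts them into Mori's two normal forms \cite{M85}, using a bound on the general elephant, and identifies the resulting weighted blow-up with $f$ by a further calculation. We keep Kawakita's graded ring but replace these steps by one observation. The two functions of lowest order cut $E$ down to a single point, and an intersection number shows that on the orbifold chart this point has the ring $\bC[y_1,y_2]/(y_1^2,y_2^2)$. A Koszul complex lifts generators from this ring in all degrees at once, which proves that $f$ is a weighted blow-up. The relations $y_1^2$ and $y_2^2$ lift to the two equations of $X$.

The numerical facts quoted below are Kawakita's. So is the idea of cutting $E$ by a hyperplane section $H$; he obtains $H\cap E\simeq\bP^1$ in the proof of \cite[Theorem 5.4]{K05}. Lifting generators from a section is the classical hyperplane section principle, as in \cite{M75}.

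\medskip
We work with complex analytic germs. A \emph{divisorial contraction to $P$} is a projective bimeromorphic morphism $f\colon Y\to X$ of terminal three-folds, with $-K_Y$ relatively ample, whose exceptional locus is a prime divisor $E$ with $f(E)=P$. We use the earlier classifications in the following form, which combines \cite[Theorems 1.2, 1.3]{K05} with \cite{H99}, \cite{H00}, \cite{H05} and \cite{Km96}.
\begin{itemize}
\item[($*$)]
If $P$ is non-Gorenstein, then either $f$ is a weighted blow-up for an embedding of $P\in X$ into a cyclic quotient of $\bC^4$ or $\bC^5$, or else $P$ is a c$D/2$ point, $K_Y=f^*K_X+2E$, and $f$ is of type e1 in \cite[Table 3]{K05}.
\end{itemize}
The second alternative is described as follows.

\begin{theorem}[Kawakita]\label{thm:e1}
Let $f$ be of type \textup{e1} and discrepancy $2$, with centre a c$D/2$ point. Then there are an integer $r\ge7$ with $r\equiv\pm1$ mod $8$ and an isomorphism of $P\in X$ with the germ at the origin of
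\begin{align*}
\bigl(x_1^2+x_4x_5+p(x_2,x_3,x_4)=x_2^2+q(x_1,x_3,x_4)+x_5=0\bigr)\subset\bC^5/\tfrac12(1,1,1,0,0)
\end{align*}
under which $f$ becomes the weighted blow-up with
\begin{align*}
\wt(x_1,x_2,x_3,x_4,x_5)=\bigl(\tfrac{r+1}{2},\tfrac{r-1}{2},2,1,r\bigr).
\end{align*}
For these weights, $p$ has order $>r$ and $q$ is homogeneous of weight $r-1$.
\end{theorem}

From now on $f$ is as in Theorem \ref{thm:e1}. Its numerical data are listed in \cite[Tables 2, 3]{K05}. For some $r\ge7$ with $r\equiv\pm1$ mod $8$, we have $E^3=1/r$, and $E$ is Cartier outside one point $Q$, which is a quotient singularity of type $\frac1{2r}(1,-1,r+4)$. Near $Q$ we have $E\sim kK_Y$ for an integer $k$ with $k(r+4)\equiv2$ mod $2r$. We write $r=2m+1$, so $m\ge3$.

Let $A=A^0\oplus A^1$ be the local ring of the index-one cover of $P\in X$, split into its \emph{even} part $A^0=\cO_{X,P}$ and its \emph{odd} part $A^1$. Let $\fm$ be its maximal ideal. Fix a non-zero $\theta\in A^1$. The divisor of $\theta^2$ on $X$ is twice a canonical divisor, so its divisor on $Y$ is $2T$ for an integral divisor $T\sim K_Y-2E$. For $i\in\bZ$ and $j\in\bZ/2$, put
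\begin{align*}
\cL_i^j:=\theta^j\cO_Y(jT-iE),\qquad A_i^j:=(f_*\cL_i^j)_P,\qquad V_i^j:=A_i^j/A_{i+1}^j.
\end{align*}
Thus $A_i^j$ consists of the $u\in A^j$ with $\frac12\ord_Eu^2\ge i$. The ideals $A_i:=A_i^0\oplus A_i^1$ satisfy $A_i=A$ for $i\le0$ and $A_1=\fm$. Hence $V_0^0=\bC$, and every other $V_i^j$ with $i\le0$ is zero.

We recall two general tools from \cite[Section 2]{K05}. Since $jT-iE-K_Y\equiv-(i+2)E$ and $-E$ is $f$-ample, Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM87} gives
\begin{align}\label{eqn:vanishing}
R^lf_*\cL_i^j=0\qquad\textrm{for $l\ge1$ and $i\ge-2$}.
\end{align}
The singular Riemann--Roch formula \cite[(2.6), (2.8)]{K05} reads, for $i\ge0$ and $j=0,1$,
\begin{align*}
\dim V_i^j-\dim V_{i-2}^{j+1}=\frac{2i+1}{r}+B(2i+rj+2)-B(2i+rj),
\end{align*}
where $B$ has period $2r$ and $B(c)=c(2r-c)/4r$ for $0\le c\le2r$. We need it only for $i=1,2$. As $B(c+2)-B(c)=1-(c+1)/r$ for $0\le c\le2r-2$, the right-hand side is then $1-j$. Therefore
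\begin{align}\label{eqn:dim}
\dim V_1^0=1,\qquad V_1^1=0,\qquad\dim V_2^1=1.
\end{align}
Choose $x_4\in A_1^0\setminus A_2^0$ and $x_3\in A_2^1\setminus A_3^1$. As sections of $\cL_1^0$ and $\cL_2^1$, they define effective divisors $H\sim-E$ and $S\sim T-2E$ on $Y$, neither of which contains $E$.

Let $R=\bC\{y_1,y_2,y_3\}$ be the local ring of the orbifold chart at $Q$, with maximal ideal $\fn$. The coordinates have characters $1,-1,r+4\in\bZ/2r$, and a superscript $(c)$ denotes the part of character $c$. Since $-K_Y$ is locally linearly equivalent to $(y_1y_2y_3=0)$, the divisor $E$ has an equation $e\in R^{(-2)}$. In particular $rE$ is Cartier on $Y$. Likewise $T$ has an equation of character $r$, so $\theta^2$ has a square root in $R^{(r)}$, which we identify with $\theta$. This embeds $A$ into $R$ and gives
\begin{align}\label{eqn:stalk}
(\cL_i^j)_Q=e^iR^{(2i+rj)}.
\end{align}
We set
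\begin{align*}
\xi_4:=x_4/e\in R^{(2)},\qquad\xi_3:=x_3/e^2\in R^{(r+4)},\qquad J:=(y_1^2,y_2^2,y_3),\qquad\Lambda:=R/J.
\end{align*}
The ring $\Lambda$ has the basis $1,y_1,y_2,y_1y_2$, with characters $0,1,-1,0$.

\begin{lemma}\label{lem:point}
$E\cap H\cap S=\{Q\}$ and $(e,\xi_3,\xi_4)=J$.
\end{lemma}

\begin{proof}
We first show that $E\cap H\cap S$ is finite. As $Y$ has isolated singularities, $E\cdot H$ is an effective $1$-cycle with integer coefficients. The $f$-ample Cartier divisor $-rE$ has degree $rE^3=1$ on it, so it is one irreducible curve $C$ with multiplicity one. Suppose that $S\supset C$. Then $x_3|_E$ is divisible by $x_4|_E$ outside a finite set, and the quotient is a non-zero section of $\cL_1^1/\cL_2^1$ there. The sheaf of a $\bQ$-Cartier Weil divisor on a terminal variety is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Hence $\cL_1^1/\cL_2^1$ has depth two at each point of $E$, and the section extends over $E$. But $H^0(\cL_1^1/\cL_2^1)=V_1^1=0$ by (\ref{eqn:vanishing}) and (\ref{eqn:dim}). Thus $S\not\supset C$.

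It follows that
\begin{align*}
(E\cdot H\cdot S)=2E^3=\frac{4}{2r}
\end{align*}
is a sum of positive local intersection numbers, one for each point of $E\cap H\cap S$. Since $r\ge7$, none of the characters $-2,r+4,2$ occurs in $\Lambda$, and so $(e,\xi_3,\xi_4)\subset J$. The point $Q$ therefore contributes
\begin{align*}
\frac1{2r}\dim_\bC R/(e,\xi_3,\xi_4)\ge\frac1{2r}\dim_\bC\Lambda=\frac4{2r}.
\end{align*}
Hence equality holds and there is no other point.
\end{proof}

\begin{lemma}\label{lem:Koszul}
For $i\ge1$, the map $u\mapsto u/e^i$ on $A_i^j$ induces an isomorphism
\begin{align*}
V_i^j\big/\bigl(x_4V_{i-1}^j+x_3V_{i-2}^{j+1}\bigr)\simeq\Lambda^{(2i+rj)}.
\end{align*}
\end{lemma}

\begin{proof}
Form the Koszul complex of the three sections $1,x_4,x_3$ of $\cL_{-1}^0,\cL_1^0,\cL_2^1$, whose divisors are $E,H,S$:
\begin{align*}
0\to\cL_{i-2}^{j+1}\to\cL_i^j\oplus\cL_{i-1}^{j+1}\oplus\cL_{i-3}^{j+1}\to\cL_{i+1}^j\oplus\cL_{i-1}^j\oplus\cL_{i-2}^{j+1}\to\cL_i^j\to0.
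\end{align*}
By Lemma \ref{lem:point}, at a point other than $Q$ one of the three sections acts by isomorphisms, so the complex is exact there. By (\ref{eqn:stalk}), its stalk at $Q$ is the part of character $2i+rj$ of the Koszul complex of $e,\xi_4,\xi_3$ over $R$. These three elements generate $J$, so they form a regular sequence. The complex is thus a resolution of the skyscraper sheaf $\Lambda^{(2i+rj)}$ at $Q$.

All its terms are $f_*$-acyclic by (\ref{eqn:vanishing}), because $i-3\ge-2$. It therefore remains a resolution after we apply $f_*$. In particular
\begin{align*}
A_i^j\big/\bigl(A_{i+1}^j+x_4A_{i-1}^j+x_3A_{i-2}^{j+1}\bigr)\simeq\Lambda^{(2i+rj)},
\end{align*}
which is the assertion.
\end{proof}

We now choose the other three coordinates. For $x_1\in A_{m+1}^1$, $x_2\in A_m^1$ and $x_5\in A_r^0$, put $\xi_1:=x_1/e^{m+1}$, $\xi_2:=x_2/e^m$ and $\xi_5:=x_5/e^r$. These have characters $1,-1,0$. We call the system $x_1,\ldots,x_5$ \emph{adapted} if
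\begin{align*}
\xi_1\equiv y_1\ \textrm{mod}\ J,\qquad\xi_2\equiv y_2\ \textrm{mod}\ J,\qquad\xi_5\notin\fn.
\end{align*}
Adapted systems exist by Lemma \ref{lem:Koszul}. We give $x_1,\ldots,x_5$ the weights $m+1,m,2,1,r$ and the parities $1,1,1,0,0$. The \emph{order} of a power series means its weighted order. A convergent series of order $\ge i$ takes its value in $A_i$.

\begin{corollary}\label{cor:blowup}
Let $x_1,\ldots,x_5$ be adapted.
\begin{enumerate}
\item\label{itm:span}
$V_i^j$ is spanned by the monomials of weight $i$ and parity $j$ that are divisible by neither $x_1^2$ nor $x_2^2$.
\item\label{itm:ideal}
The ideal $A_i$ is generated by the monomials of weight $\ge i$.
\item\label{itm:blowup}
The system embeds $P\in X$ into $\bC^5/\frac12(1,1,1,0,0)$, and $f$ is the weighted blow-up with weights $(m+1,m,2,1,r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $i\ge1$, the space $\Lambda^{(2i+rj)}$ is zero unless $(i,j)$ is one of
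\begin{align*}
(m+1+lr,1),\qquad(m+lr,1),\qquad(r+lr,0)\qquad\textrm{with $l\ge0$}.
\end{align*}
It is spanned by $\xi_1\xi_5^l$ in the first case, by $\xi_2\xi_5^l$ in the second, and by $\xi_5^{l+1}$ and $\xi_1\xi_2\xi_5^l$ in the third. So (\ref{itm:span}) follows from Lemma \ref{lem:Koszul} by induction on $i$.

Let $I_i\subset A_i$ be the ideal generated by the monomials of weight $\ge i$. By (\ref{itm:span}), $A_i=I_i+A_N$ for all $N\ge i$. Since $-E$ is $f$-ample, the $A$-algebra $\bigoplus_{i\ge0}A_i$ is finitely generated, say in degrees at most $d$. Then $A_{dl}\subset\fm^l$, and Krull's intersection theorem gives $A_i\subset\bigcap_l(I_i+\fm^l)=I_i$. This proves (\ref{itm:ideal}).

In particular $x_1,\ldots,x_5$ generate $\fm=A_1$, so they define an embedding. The weighted blow-up of $X$ is $\Proj\bigoplus_{i\ge0}(I_i\cap A^0)$. By (\ref{itm:ideal}) this is $\Proj\bigoplus_{i\ge0}f_*\cO_Y(-iE)=Y$.
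\end{proof}

This already shows that $f$ is a weighted blow-up. It remains to find the equations. In the next lemma, dots stand for monomials other than those displayed.

\begin{lemma}\label{lem:relations}
Let $x_1,\ldots,x_5$ be adapted.
\begin{enumerate}
\item\label{itm:psi}
There is an even homogeneous polynomial $\psi=x_2^2+\cdots$ of weight $r-1$ whose value lies in $A_r$. For any such $\psi$, the system stays adapted when $x_5$ is replaced by $-\psi$.
\item\label{itm:chi}
There is an even homogeneous polynomial $\chi=x_1^2+cx_4x_5+\cdots$ of weight $r+1$, with $c\neq0$, whose value lies in $A_{r+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We obtain $\psi$ and $\chi$, with some $c\in\bC$, by applying Corollary \ref{cor:blowup}(\ref{itm:span}) to the classes of $x_2^2$ and $x_1^2$. Since $m\ge3$, every monomial of weight $r\pm1$ other than $x_2^2$, $x_1^2$, $x_4x_5$ lies in the product of ideals $(x_3,x_4)(x_1,x_2,x_3,x_4)$. Its value at $\xi=(\xi_1,\ldots,\xi_5)$ therefore lies in $\fn J$. Thus, modulo $\fn J$,
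\begin{align*}
e\cdot\frac{\psi(x)}{e^r}=\psi(\xi)\equiv y_2^2,\qquad
e\cdot\frac{\chi(x)}{e^{r+2}}=\chi(\xi)\equiv y_1^2+c\xi_4\xi_5.
\end{align*}
Both fractions belong to $R$, and we have $e\in J$ and $y_1^2,y_2^2\notin\fn J$. The first congruence shows that $\psi(x)/e^r$ is a unit, which proves (\ref{itm:psi}). The function $\chi(x)/e^{r+2}$ has character $4\neq0$, so it lies in $\fn$. The second congruence then gives $c\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:e1}}]
By Lemma \ref{lem:relations}, take an adapted system with $x_5=-\psi(x_1,\ldots,x_4)$, and rescale $x_4$ so that $c=1$. By Corollary \ref{cor:blowup}(\ref{itm:ideal}), $\chi$ is equal in $A$ to an even convergent series $\rho(x_1,\ldots,x_5)$ of order $\ge r+2$. Substituting $-\psi$ for $x_5$ in $\chi-\rho$ gives an even series $\phi(x_1,\ldots,x_4)$ which vanishes in $A$. The substitution lowers by one the weight of a monomial linear in $x_5$, and turns a multiple of $x_5^2$ into terms of weight $\ge2r-2$. Moreover $\psi(x_1,0,0,0)=0$. Hence
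\begin{align}\label{eqn:phi}
\phi+x_4\psi\ \textrm{ has order}>r,\qquad\phi(x_1,0,0,0)\equiv x_1^2\ \textrm{mod}\ x_1^3.
\end{align}
As $x_1,\ldots,x_4$ generate $\fm$, the index-one cover is a hypersurface in $\bC^4$. It is singular because $P$ is a c$D/2$ point. Its equation divides $\phi$, which contains the term $x_1^2$, so $A=\bC\{x_1,\ldots,x_4\}/(\phi)$.

We finish by completing two squares. By Weierstrass preparation, after multiplying $\phi$ by an even unit with constant term $1$, we may assume that $\phi$ is monic quadratic in $x_1$. This preserves (\ref{eqn:phi}). For reasons of weight,
\begin{align*}
\psi=\psi_0(x_2,x_3,x_4)+x_1\psi_1(x_3,x_4)
\end{align*}
with $\psi_1$ of weight $m-1$. So $\phi+x_4\psi$ is also monic quadratic in $x_1$, and
\begin{align*}
\phi+x_4\psi=(x_1+\alpha)^2+\beta,\qquad\alpha,\beta\in\bC\{x_2,x_3,x_4\},
\end{align*}
where $\alpha$ is odd of order $\ge m+1$ and $\beta$ is even of order $>r$. Write $\alpha=\alpha_0+\alpha_1$, where $\alpha_0$ is the part of weight $m+1$, and put
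\begin{align*}
x_1':=x_1+\alpha,\qquad\psi':=\psi_0+(x_1'-\alpha_0)\psi_1,\qquad p:=\beta+x_4\alpha_1\psi_1.
\end{align*}
Then $\phi=x_1'^2-x_4\psi'+p$, and $p\in\bC\{x_2,x_3,x_4\}$ has order $>r$. The polynomial $\psi'$ in $x_1',x_2,x_3,x_4$ is even and homogeneous of weight $r-1$, and $x_2^2$ has coefficient one in it. Since $x_1'x_2$ has weight $r$, we can write
\begin{align*}
\psi'=x_2'^2+q(x_1',x_3,x_4),\qquad x_2':=x_2+\gamma(x_3,x_4),
\end{align*}
with $\gamma$ odd and homogeneous of weight $m$, and $q$ homogeneous of weight $r-1$. As a series in $x_2',x_3,x_4$, the function $p$ still has order $>r$. With $x_5':=-\psi'$, the equations of $X$ in $x_1',x_2',x_3,x_4,x_5'$ are those of the theorem.

This system is adapted. Indeed, the polynomials $\alpha_0$ and $\gamma$ lie in $(x_3,x_4)$ because of their weights, and $\alpha_1\in A_{m+2}$. So $\alpha/e^{m+1}$ and $\gamma/e^m$ lie in $(e,\xi_3,\xi_4)=J$, and $x_1',x_2',x_3,x_4,x_5$ is adapted. Since $\psi'=\psi+\alpha_1\psi_1\in A_r$, Lemma \ref{lem:relations}(\ref{itm:psi}) allows us to replace $x_5$ by $x_5'$. By Corollary \ref{cor:blowup}(\ref{itm:blowup}), $f$ is the required weighted blow-up.
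\end{proof}

\begin{remark}
Once the numerical data are given, the argument uses only that $P$ has index two, that its index-one cover is singular, and that $r$ is odd and at least $7$. The singularity of the cover is needed only for the equations, and not for Corollary \ref{cor:blowup}.
\end{remark}

A cyclic quotient of $\bC^4$ is a coordinate hyperplane in a cyclic quotient of $\bC^5$. Hence ($*$) and Corollary \ref{cor:blowup}(\ref{itm:blowup}) together prove Theorem \ref{thm:main}.

\end{document}
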